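\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rd}{{\rm d}}
\newcommand{\rx}{\mathrm{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lieb-Robinson bounds for classical lattice systems\\ with unbounded anharmonicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lieb-Robinson bounds for harmonically coupled classical oscillators with an arbitrary
confining polynomial on-site potential, in particular for the $\phi^4$ lattice. The velocity is
finite and depends on neither the volume nor the initial condition. For the on-site potential $|q|^k$
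with $k>2$, such a bound holds if and only if $k\ge3$. It fails for couplings given by a uniformly
convex, even polynomial of degree at least four. As an application, the dynamics of the polynomial
models with harmonic coupling has a thermodynamic limit for every initial condition, with no
restriction on its growth at infinity.
\end{abstract}

\section{Introduction}\label{sec:intro}

A locality estimate tells us how long it takes for a change made in one part of an extended system
to be felt in another. Non-relativistic lattice models have no strict light cone. For quantum spin
systems, Lieb and Robinson \cite{LR} showed that there is an approximate one: the influence of a local
perturbation is exponentially small outside a region whose radius grows linearly in time. Their
velocity is controlled by the norm of the interaction, and so their argument does not apply to
oscillators.

For classical oscillators, the infinite volume dynamics was constructed in \cite{LLL}, and the study of
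propagation began with \cite{MPPT}. The known locality estimates are of two kinds. Those of the first
kind allow polynomial potentials but do not give a finite velocity. Butt\`a, Caglioti, Di Ruzza, and
Marchioro \cite{BCDM} treated the quartic lattice with harmonic coupling. They proved that, for almost
every initial condition in a suitable invariant state, a perturbation is negligible beyond the distance
$t\log^\alpha t$. Butt\`a and Marchioro \cite{BM} extended this to other polynomial models and left open
whether $t\log^\alpha t$ can be replaced by $vt$.

Estimates of the second kind give a finite velocity, uniformly in the initial condition, but need
globally Lipschitz forces. Adapting the quantum argument of \cite{NRSS}, Raz and Sims \cite{RS} proved
such a bound for Weyl functions and a class of bounded perturbations of the harmonic lattice. Koot and van de
Ven \cite{KV} recently treated general observables and inhomogeneous systems, again with bounded
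anharmonicities. It was asked in \cite{RS} whether the logarithm in \cite{BCDM} reflects the true behavior
of the quartic lattice. The recent bounds for the quantum $\phi^4$ lattice are of the first kind: the
radius is about $t^3$ for states with controlled local energy \cite{LS,SKK}, and $t\log^2t$ for stationary
ones \cite{SKK}.

We show here that the classical quartic lattice has a finite velocity, and that no assumption on the
initial condition is needed. To state the results, we fix some notation. For a finite set $\Lambda$, the
phase space $\mathcal X_\Lambda$ consists of the sequences $\rx=\{(q_x,p_x)\}_{x\in\Lambda}$ in $\R^2$. A
Hamiltonian generates a flow $\Phi_t$ on $\mathcal X_\Lambda$ and a dynamics $\alpha_t(A)=A\circ\Phi_t$ on
observables, which we take to be $C^1$ functions $A:\mathcal X_\Lambda\to\mathbb C$. The support of $A$ is the
set of sites on which it depends, and $\|\partial A\|_\infty$ is the largest sup-norm of its first partial
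derivatives. Locality is measured by the Poisson bracket
\[
\{A,B\}=\sum_{x\in\Lambda}\frac{\partial A}{\partial q_x}\frac{\partial B}{\partial p_x}
-\frac{\partial A}{\partial p_x}\frac{\partial B}{\partial q_x}.
\]
Our basic model lives on $\Lambda_L=(-L,L]^\nu\subset\Z^\nu$ with periodic boundary conditions. We write $d$
for the $\ell^1$-distance on this torus, and $\Phi_t^L$ and $\alpha_t^L$ for the flow and the dynamics of
\begin{equation}\label{eq:H}
H^{\Lambda_L}=\sum_{x\in\Lambda_L}\Big[\tfrac12p_x^2+U(q_x)+\sum_{j=1}^\nu W(q_x-q_{x+e_j})\Big].
\end{equation}
We call $U$ \emph{admissible of order $k$} if $U=U_0+U_1$, where $U_1\in C^2(\R)$ has a bounded second
derivative and $U_0$ is one of the following: a polynomial of even degree $k\ge4$ with positive leading
coefficient, or $\gamma|q|^k$ with $\gamma>0$ and real $k\ge3$.

\begin{thm}\label{thm:main}
Let $U$ be admissible of order $k$ and let $W(q)=\lambda q^2$ with $\lambda>0$. For every $\mu>0$ there are
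numbers $C$ and $v$, depending only on $U,\lambda,\nu$, and $\mu$, such that
\begin{equation}\label{eq:main}
\big\|\{\alpha_t^L(A),B\}\big\|_\infty\le C\,\|\partial A\|_\infty\|\partial B\|_\infty\min(|X|,|Y|)\,
e^{-\mu(d(X,Y)-v|t|)}
\end{equation}
for all $L\ge1$, all $t\in\R$, and all functions $A$ and $B$ of the positions with supports in $X$ and $Y$.

If $k\ge4$ and $A,B$ also depend on the momenta, then $|\{\alpha^L_t(A),B\}(\rx)|$ is bounded, for every $\rx$,
by the right side of \eqref{eq:main} multiplied by $w_X(\rx)w_Y(\rx)$, where
\[
w_X(\rx)=\max_{x\in X}\big(1+|p_x|+|q_x|^{k/2}\big)^{1-2/k}.
\]
\end{thm}

We make a few comments. The initial condition enters only through the prefactor $w_Xw_Y$, which involves
only the sites of $X$ and $Y$. The rest of the lattice may carry any amount of energy. The exponent in
this prefactor is optimal, see Remark~\ref{rem:weights}. One may take $v=C'e^{\mu/2}/\mu$ with $C'$
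independent of $\mu$, which is the same dependence on $\mu$ as in the harmonic bound of \cite{RS}. For
$U=\omega^2q^2+\gamma q^4$, rescaling $q$ shows that $v$ does not depend on $\gamma>0$.
Theorem~\ref{thm:gen} below is a more general statement, which includes long range and multi-site
interactions, as well as momentum dependent observables for $3\le k<4$.

Our second result shows that neither the restriction $k\ge3$ nor the restriction on the coupling can be dropped.

\begin{thm}\label{thm:sharp}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $U(q)=\gamma|q|^k$ and $W(q)=\lambda q^2$, with $\gamma,\lambda>0$ and $2<k<3$.
\item[(b)] $U$ and $W$ are even polynomials, $U$ is bounded below, $W''>0$, and $\deg W\ge4$.
\end{itemize}
Let $t_0>0$ and let $L$ be even and sufficiently large. Then, for some $c>0$, there are initial conditions $\rx$
of arbitrarily large energy $E=H^{\Lambda_L}(\rx)$ for which
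\[
\big|\{\alpha_t^L(q_x),q_y\}(\rx)\big|\ge\exp(E^c)
\]
at some time $t\in[0,t_0]$ and some sites with $d(x,y)\ge L-1$.
\end{thm}

In these cases \eqref{eq:main} is false, even with a prefactor polynomial in the total energy. Thus, among the
on-site potentials $|q|^k$ with $k>2$, a uniform velocity exists exactly when $k\ge3$. Among even polynomial models
with $W''>0$ and a confining $U$ of degree at least four, it exists exactly when the coupling is harmonic.

Our last result concerns infinite volume. The constructions in \cite{LLL,BCDM,BM} restrict the growth of
the initial data, and some restriction is necessary for the harmonic lattice. For the models below none is needed. Give
$\mathcal X=(\R^2)^{\Z^\nu}$ the product topology and let $\Phi_t^L$ act as the identity outside $\Lambda_L$.

\begin{thm}\label{thm:inf}
Let $U$ be admissible of order $k\ge4$ and let $W(q)=\lambda q^2$ with $\lambda>0$. Then
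$\Phi_t(\rx)=\lim_{L\to\infty}\Phi_t^L(\rx)$ exists for every $\rx\in\mathcal X$ and $t\in\R$, and free boundary
conditions give the same limit. The maps $\Phi_t$ form a group of homeomorphisms of $\mathcal X$, their orbits solve
the equations of motion, and the bounds of Theorem~\ref{thm:main} hold for the limiting dynamics $\alpha_t$.
\end{thm}

This settles the question of \cite{RS}, and that of \cite{BM} for scalar oscillators with harmonic coupling. Indeed, suppose
that $|q_x|+|p_x|$ grows at most polynomially in $|x|$. This holds almost surely in any state with uniformly bounded
second moments, invariant or not. Let $A_x$ and $B_y$ be the translates of two single site observables with bounded
derivatives. Taking $\mu=2$, we find for each $b>0$ a number $v_b$, independent of $\rx$, with
\[
\lim_{t\to\infty}\ e^{bt}\sup_{x:\,|x-y|>v_bt}\big|\{\alpha_t(A_x),B_y\}(\rx)\big|=0\qquad\text{for every }y.
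\]
Theorem~\ref{thm:sharp} uses special initial conditions. Whether anharmonic couplings admit a linear cone for
almost every thermal initial condition remains open, and we make no claim about the quantum models.

The proof of Theorem~\ref{thm:main} rests on two facts. First, an oscillator of amplitude $a$ has a large frequency,
but its linearized motion is a shear, and a force of size $O(a)$ produces only a bounded rate of exponential growth.
Second, a neighbor of amplitude $b\gg a$ exerts a much larger force, but this force oscillates so fast that it
displaces the oscillator by only $b^{3-k}$. We subtract these displacements by an induction over amplitudes, beginning
with the largest. Removing the oscillation of a very energetic neighbor with a corrector is an idea of Hairer and
Mattingly \cite{HM}, who used it for short chains coupled to heat baths; the exponent $3$ appears in their results
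as well. The function $V/V'$ used in Section~\ref{sec:osc} comes from Levi's work on forced oscillators \cite{Levi}.
Part (b) of Theorem~\ref{thm:sharp} exploits the well-known instability of the staggered mode, see e.g.\ \cite{BB}.

Section~\ref{sec:osc} treats a single forced oscillator. In Section~\ref{sec:LR} we prove the general locality
bound and deduce Theorem~\ref{thm:main}. Theorems~\ref{thm:inf} and~\ref{thm:sharp} are proven in
Sections~\ref{sec:inf} and~\ref{sec:sharp}, respectively. Section~\ref{sec:app} contains the induction over amplitudes.

\section{The Anharmonic Oscillator}\label{sec:osc}

In this section we prove two estimates for one oscillator subject to a force that is at most proportional to its
amplitude. The first concerns its linearized motion, and the second its average over a period. Here and below, $C$ and $c$
are positive constants whose values may change from line to line.

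\subsection{Some basics}

Write $\jb q=1+|q|$, and fix $k>2$ and $\kappa\ge1$. We consider potentials $V\in C^2(\R)$ with $V(0)=V'(0)=0$, and we
will use the following assumptions, for all $q,r\in\R$:
\begin{itemize}
\item[i)] $\kappa^{-1}\jb q^{k-2}\le V''(q)\le\kappa\jb q^{k-2}$;
\item[ii)] $|V''(q)-V''(r)|\le\kappa(\jb q+\jb r)^{k-3}|q-r|$;
\item[iii)] $|V'(q)+V'(-q)|\le\kappa\jb q^{k-2}$.
\end{itemize}
By i), $V(q)$ is comparable to $q^2\jb q^{k-2}$ and $|V'(q)|$ is comparable to $|q|\jb q^{k-2}$. Set
$h(q,p)=\frac12p^2+V(q)$. To an amplitude $a\ge1$ we associate the frequency
\[
\Omega=\Omega(a)=a^{k/2-1},\qquad\text{so that}\qquad a^k=(a\Omega)^2,\quad a^{3-k}=a/\Omega^2,\quad a^{2-k/2}=a/\Omega.
\]
If $h(q,p)\le Ma^k$, then
\begin{equation}\label{eq:sizes}
|q|\le Ca,\qquad|p|\le Ca\Omega,\qquad|V'(q)|\le Ca\Omega^2,\qquad V''(q)\le C\Omega^2,
\end{equation}
with $C=C(k,\kappa,M)$. Since $\sqrt h$ is the Euclidean norm of $(p/\sqrt2,\sqrt{V(q)})$, we also have
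\begin{equation}\label{eq:lip}
\big|\sqrt{h(q,p)}-\sqrt{h(q',p')}\big|\le|p-p'|+C\Omega|q-q'|\qquad\text{for }|q|,|q'|\le Ca.
\end{equation}
Finally, along a solution of $\ddot\xi+V'(\xi)=f$ one has $\dot h=\dot\xi f$, and therefore
\begin{equation}\label{eq:drift}
\big|\sqrt{h(t)}-\sqrt{h(s)}\big|\le\int_s^t|f|\,\rd r\qquad(s\le t).
\end{equation}

\subsection{The linearized motion}

Given $a$ and a trajectory $\xi$, we measure a variation $u$ by
\begin{equation}\label{eq:N}
N[u]=|u|+\frac{|\dot u|}\Omega+\frac{|\dot\xi\dot u+V'(\xi)u|}{a\Omega}.
\end{equation}
The numerator of the last term is the variation of the energy. If $h(\xi,\dot\xi)\le Ma^k$, then
\begin{equation}\label{eq:Ncomp}
|u|\le N[u],\qquad|\dot u|\le\Omega N[u],\qquad N[u]\le C(\Omega|u|+|\dot u|).
\end{equation}

\begin{lemma}\label{lem:lin}
Let $k>2$ and assume i). Let $a,M\ge1$, let $I$ be an interval of length at most $2$, and suppose that $\xi\in C^2(I)$ satisfies
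\[
M^{-1}a^k\le h(\xi,\dot\xi)\le Ma^k,\qquad|\ddot\xi+V'(\xi)|\le Ma.
\]
If $\ddot u+V''(\xi)u=g$, then for $s\le t$ in $I$,
\begin{equation}\label{eq:lin}
N[u](t)\le CN[u](s)+C\int_s^t|g|\,\rd r,\qquad
\Big|\int_s^tu\,\rd r\Big|\le\frac C\Omega\sup_{[s,t]}\big(N[u]+|g|\big),
\end{equation}
where $C$ depends only on $k,\kappa$, and $M$.
\end{lemma}

\begin{proof}
Let $\varphi=V/V'$, with $\varphi(0)=0$. By i), $\varphi\in C^1(\R)$, $|\varphi(q)|\le|q|$, and
$\varphi'=1-VV''/(V')^2$ is bounded. Put $f=\ddot\xi+V'(\xi)$ and
\[
\eta=\dot\xi\dot u+V'(\xi)u,\qquad\zeta=\tfrac12\dot\xi u-\varphi(\xi)\dot u.
\]
These relations can be inverted:
\begin{equation}\label{eq:inv}
hu=\varphi(\xi)\eta+\dot\xi\zeta,\qquad h\dot u=\tfrac12\dot\xi\eta-V'(\xi)\zeta.
\end{equation}
By \eqref{eq:sizes} and the lower bound on $h$, it follows that $N[u]$ is comparable to $(|\eta|+|\zeta|)/(a\Omega)$.
Using $\varphi V''=(1-\varphi')V'$, one computes
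\[
\dot\eta=f\dot u+\dot\xi g,\qquad\dot\zeta=\big(\tfrac12-\varphi'(\xi)\big)\eta+\tfrac12fu-\varphi(\xi)g.
\]
Hence $|\dot\eta|+|\dot\zeta|\le Ca\Omega(N[u]+|g|)$, and the first bound follows from Gronwall's inequality.
For the second, rewrite the first identity in \eqref{eq:inv} as
\[
u=\frac{\rd}{\rd t}\Big(\frac{\xi\zeta}h\Big)+\frac{\varphi(\xi)\eta-\xi\dot\zeta}h+\frac{\xi\zeta\dot\xi f}{h^2}.
\]
Each of the three fractions is bounded by $C(N[u]+|g|)/\Omega$.
\end{proof}

\subsection{The average over a period}

In an even potential, an unforced oscillator changes sign after half a period. The next lemma shows that, for $k\ge3$, an
averaged form of this property survives with an error that does not grow with the amplitude.

\begin{lemma}\label{lem:avg}
Let $k\ge3$ and assume i) and iii). There are $a_*$ and $C_*$, depending only on $k$ and $\kappa$, with the following
property. Let $a\ge a_*$, let $I$ be an interval of length at most $4$, and suppose that $\xi\in C^2(I)$ satisfies
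\[
2^{-k-4}a^k\le h(\xi,\dot\xi)\le a^k,\qquad|\ddot\xi+V'(\xi)|\le Ma.
\]
Then there is $\ell\in(0,C_*/\Omega]$ such that
\begin{equation}\label{eq:avg}
|\xi(t-\ell)+2\xi(t)+\xi(t+\ell)|\le C(k,\kappa,M)\qquad\text{whenever }t\pm\ell\in I.
\end{equation}
\end{lemma}

\begin{proof}
The even part $V_e(q)=\frac12(V(q)+V(-q))$ satisfies i). Let $\ell(E)$ be the half period of the oscillator with potential
$V_e$ at energy $E$, and let $\Gamma$ be the inverse of $q\mapsto\operatorname{sgn}(q)\sqrt{V_e(q)}$. Then
\[
\ell(E)=\frac1{\sqrt2}\int_{-\pi/2}^{\pi/2}\Gamma'(\sqrt E\sin\theta)\,\rd\theta.
\]
By i), $\Gamma'(r)\le C|r|^{2/k-1}$, and $r\Gamma''/\Gamma'=1-2V_eV_e''/(V_e')^2$ is bounded. Therefore
\begin{equation}\label{eq:period}
\ell(E)\le CE^{1/k-1/2},\qquad|\ell'(E)|\le C\ell(E)/E.
\end{equation}
Set $E(t)=\frac12\dot\xi^2+V_e(\xi)$. By iii), $|E(t)-h(t)|\le Ca^{k-1}$, so $2^{-k-5}a^k\le E(t)\le2a^k$ if $a_*$ is large.
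Fix $t_*\in I$ and let $\ell=\ell(E(t_*))$. Then $\ell\le C_*/\Omega$. So far no constant has depended on $M$; from now on they may.

By \eqref{eq:drift}, $h$ varies by at most $Ca^k/\Omega$ on $I$. Since $k\ge3$, we have $\Omega\ge a^{1/2}$. Thus
$|E(t)-E(t_*)|\le Ca^{k-1/2}$, and \eqref{eq:period} shows that $\delta=\ell-\ell(E(t))$ satisfies $|\delta|\le Ca^{-1/2}/\Omega$.

Let $\xi_0$ solve $\ddot\xi_0+V_e'(\xi_0)=0$ with the same position and velocity as $\xi$ at time $t$. By iii) and
$a\le\Omega^2$, the difference $\Delta=\xi-\xi_0$ obeys $|\ddot\Delta|\le C\Omega^2(|\Delta|+1)$. As $\Omega\ell\le C_*$, this gives
$|\Delta|\le C$ on $[t-\ell,t+\ell]$. At the times $t\pm\ell(E(t))$, the position and velocity of $\xi_0$ are $-\xi(t)$ and
$-\dot\xi(t)$. By Taylor's formula,
\[
\xi_0(t\pm\ell)=-\xi(t)\mp\dot\xi(t)\delta+O(a\Omega^2\delta^2).
\]
The remainder is bounded, and adding the two identities proves \eqref{eq:avg}.
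\end{proof}

\section{Unbounded Anharmonicities on a Lattice}\label{sec:LR}

We now state and prove our general locality bound. Let $\Lambda$ be any finite set, let $V$ satisfy i)--iii) with $k\ge3$, and consider
\begin{equation}\label{eq:Hgen}
H=\sum_{x\in\Lambda}h(q_x,p_x)+\Psi(q),\qquad\Psi\in C^2(\R^\Lambda).
\end{equation}
The range of the interaction $\Psi$ is described by a function $F:\Lambda\times\Lambda\to(0,\infty)$ with $F(x,x)=1$, and its
strength by a number $K\ge1$. With $\partial_x=\partial/\partial q_x$, we assume the following.
\begin{itemize}
\item[iv)] There are numbers $K_{xy}$ such that $|\partial_x\partial_y\Psi|\le K_{xy}$ and, for all $x,z\in\Lambda$,
\[
\sum_yK_{xy}\le K,\qquad\sum_yK_{xy}F(y,z)\le KF(x,z).
\]
\item[v)] There are real numbers $J_{xy}$ with $|J_{xy}|\le K_{xy}$ such that, for all $x$ and $q$,
\[
\Big|\partial_x\Psi(q)+\sum_yJ_{xy}q_y\Big|\le K\jb{q_x}.
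\]
\end{itemize}
Since $\Psi$ grows at most quadratically, $H$ is coercive and its flow is global and $C^1$. Define $w_x=\sqrt K+r_x^{1-2/k}$, where
\[
r_x(\rx)=\begin{cases}|p_x|+|q_x|^{k/2}&\text{if }k\ge4,\\[2pt]
\sum_yF(x,y)\big(|p_y|+|q_y|^{k/2}\big)&\text{if }3\le k<4.\end{cases}
\]
For an observable $A$, set
\[
|A|_x(\rx)=\Big\|\frac{\partial A}{\partial q_x}\Big\|_\infty+w_x(\rx)\Big\|\frac{\partial A}{\partial p_x}\Big\|_\infty.
\]

\begin{thm}\label{thm:gen}
Let $k\ge3$ and assume i)--v). There is a number $C$, depending only on $k$ and $\kappa$, such that
\begin{equation}\label{eq:gen}
\big|\{\alpha_t(A),B\}(\rx)\big|\le\frac C{\sqrt K}\,e^{C\sqrt K|t|}\sum_{x,y\in\Lambda}F(x,y)\,|A|_x(\rx)\,|B|_y(\rx)
\end{equation}
for all $\rx\in\mathcal X_\Lambda$, all $t\in\R$, and all observables $A$ and $B$.
\end{thm}

Before the proof, we explain how this implies Theorem~\ref{thm:main}. Given an admissible $U$, define $V$ by $V''=\max(U_0'',1)$ and
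$V(0)=V'(0)=0$. Then $V$ satisfies i)--iii), and $(U-V)''$ is bounded. Put $U-V$ and the coupling into $\Psi$, and take
$F(x,y)=e^{-(\mu+1)d(x,y)}$. Assumptions iv) and v) hold with $K=Ce^\mu$. Since
\[
\sum_{x\in X,\,y\in Y}F(x,y)\le C\min(|X|,|Y|)\,e^{-\mu d(X,Y)},
\]
Theorem~\ref{thm:main} follows with $v=C'e^{\mu/2}/\mu$.

\begin{example}
On $\Lambda_L$, let $F(x,y)=e^{-\mu d(x,y)}(1+d(x,y))^{-\nu-1}$ with $\mu\ge0$, the decay function used in \cite{NRSS,RS}.
It is summable and satisfies $\sum_yF(x,y)F(y,z)\le CF(x,z)$, uniformly in $L$. Hence iv) and v) hold, with $K$ independent of
$L$, for
\[
\Psi=-\tfrac12\sum_{x,y}J_{xy}q_xq_y+\sum_{Z\subset\Lambda_L}V_Z(q),
\]
provided that $J$ is symmetric, $|J_{xy}|+\sum_Z|\partial_x\partial_yV_Z|\le CF(x,y)$, and $\sum_Z|\partial_xV_Z|\le C$. No condition on the
Fourier transforms of the $V_Z$ is needed. The models of \cite{RS} correspond to $V=0$. In that case \eqref{eq:gen} holds with
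$w_x=\sqrt K$ under iv) alone, by the elementary Gronwall estimate for $\max_x(|u_x|+|\dot u_x|/\sqrt K)/F(x,y)$ in
\eqref{eq:var} below; compare \cite{KV}.
\end{example}

\begin{remark}\label{rem:weights}
The exponent in $w_x$ cannot be lowered. For $U=|q|^k$, the model \eqref{eq:H} has the spatially constant solutions
$q_x(t)=a\,\mathsf c(a^{k/2-1}t)$, with $\mathsf c$ periodic, $\mathsf c(0)=1$, and $\mathsf c'(0)=0$. Differentiate in $a$. For fixed $t\neq0$,
one finds that $\sum_y\partial q_x(t)/\partial q_y$ is of order $a^{k/2-1}$ along a sequence $a\to\infty$, and that
$\sum_y\partial p_x(t)/\partial q_y$ is of order $a^{k-2}$ along another. These are the orders of $w_x$ and $w_x^2$.
\end{remark}

The proof of Theorem~\ref{thm:gen} uses the following a priori estimate, which is proven in Section~\ref{sec:app}. It says that, after
a small correction, every site moves like the oscillator of Section~\ref{sec:osc}, whatever its neighbors do.

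\begin{prop}\label{prop:scales}
Let $k\ge3$ and assume i)--v). There are $a_0,M\ge1$, depending only on $k,\kappa$, and $K$, with the following property. Given any
solution of Hamilton's equations and any interval $I$ of length $2$, one can assign to each $x\in\Lambda$ an amplitude $a_x\ge a_0$ and
a function $\xi_x\in C^2(I)$ such that, on $I$,
\begin{gather}
|q_x-\xi_x|\le Ma_x^{3-k},\qquad|p_x-\dot\xi_x|\le M\sum_yK_{xy}a_y^{2-k/2},\label{eq:P1}\\
|\ddot\xi_x+V'(\xi_x)|\le Ma_x,\label{eq:P2}\\
h(\xi_x,\dot\xi_x)\le a_x^k,\qquad\text{and}\qquad h(\xi_x,\dot\xi_x)\ge2^{-k-4}a_x^k\ \text{ if }a_x>a_0.\label{eq:P3}
\end{gather}
If $k\ge4$, then also $|\int_s^tq_x\,\rd r|\le M$ for all $s,t\in I$.
\end{prop}

Fix a solution with initial condition $\rx$, and apply the proposition on the intervals $[j,j+2]$, $j=0,1,\dots$. For $t\in[j,j+1)$,
let $a_x(t)$, $\Omega_x(t)=\Omega(a_x(t))$, and $N_x[u](t)$ be the amplitude, the frequency, and the quantity \eqref{eq:N} obtained from
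the $j$-th interval.

\begin{lemma}\label{lem:site}
With constants depending only on $k,\kappa$, and $K$, we have
\begin{equation}\label{eq:freq}
\Omega_x(0)\le Cw_x(\rx),\qquad\Omega_x(t)\le Ce^{C|t-s|}\Omega_x(s)\quad(s,t\ge0).
\end{equation}
Moreover, if $\ddot u+V''(q_x)u=g$, then for $0\le s\le t$,
\begin{equation}\label{eq:site}
N_x[u](t)\le Ce^{C(t-s)}N_x[u](s)+C\int_s^te^{C(t-r)}|g(r)|\,\rd r.
\end{equation}
\end{lemma}

\begin{proof}
We first work within one interval. By ii) and \eqref{eq:P1},
\begin{equation}\label{eq:hess}
|V''(q_x)-V''(\xi_x)|\le Ca_x^{k-3}a_x^{3-k}=C.
\end{equation}
Thus $\ddot u+V''(\xi_x)u$ is bounded in modulus by $|g|+C|u|$. If $a_x>a_0$, then Lemma~\ref{lem:lin} applies. If $a_x=a_0$, then
$V''(\xi_x)$ is bounded and $N[u]$ is comparable to $|u|+|\dot u|$, so \eqref{eq:lin} is elementary. Gronwall's inequality now gives
\eqref{eq:site} within the interval.

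Next we compare consecutive intervals on their overlap, which has length one. Denote the two assignments at $x$ by $(a,\xi)$ and
$(a',\xi')$, labeled so that $a\ge a'$. Put $\Omega=\Omega(a)$ and $\Delta=\xi-\xi'$, and let $\|\cdot\|$ be the sup-norm on the overlap.
By \eqref{eq:P1} and \eqref{eq:P2},
\[
\|\Delta\|\le2M(a')^{3-k}\le2M,\qquad\|\ddot\Delta\|\le C\Omega^2\|\Delta\|+2Ma.
\]
Taylor's formula on subintervals of length $1/\Omega$ yields
\begin{equation}\label{eq:landau}
\|\dot\Delta\|\le2\Omega\|\Delta\|+\|\ddot\Delta\|/\Omega\le C\big(\Omega\|\Delta\|+a/\Omega\big)\le C\Omega.
\end{equation}
If $a>a_0$, then \eqref{eq:lip} and \eqref{eq:P3} give $2^{-k/2-2}a^{k/2}\le(a')^{k/2}+Ca^{k/2-1}$, which implies $a\le Ca'$. If $a=a_0$, then
$a'=a$. In both cases $\|\Delta\|\le Ca/\Omega^2$, and \eqref{eq:landau} improves to $\|\dot\Delta\|\le Ca/\Omega$. The two energy variations in
\eqref{eq:N} therefore differ by at most
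\[
\|\dot\Delta\|\,|\dot u|+C\Omega^2\|\Delta\|\,|u|\le Ca\big(|u|+|\dot u|/\Omega\big).
\]
It follows that $\Omega_x$ and $N_x[u]$ change by at most a bounded factor at each integer time. This proves \eqref{eq:site} and the second
bound in \eqref{eq:freq}.

For the first bound, set $b_x=a_x(0)^{k/2}$. By \eqref{eq:lip}, \eqref{eq:P1}, and \eqref{eq:P3} at time zero,
\[
b_x\le C\Big(1+|p_x|+|q_x|^{k/2}+a_x^{2-k/2}+\sum_yK_{xy}a_y^{2-k/2}\Big).
\]
If $k\ge4$, the last two terms are bounded, so $b_x\le C(1+r_x)$. If $3\le k<4$, we use $a^{2-k/2}\le\epsilon a^{k/2}+C_\epsilon$ with a
small $\epsilon$ to obtain
\[
b_x\le C\big(1+|p_x|+|q_x|^{k/2}\big)+\frac1{2K}\sum_yK_{xy}b_y.
\]
By iv), the $n$-th power of the matrix $(K_{xy}/K)$ has row sums at most $1$ and entries at most $F(x,y)$. Iterating, we again find
$b_x\le C(1+r_x)$. Since $\Omega_x(0)=b_x^{1-2/k}$, the proof is complete.
\end{proof}

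\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By time reversal we may take $t\ge0$. We first allow the constants to depend on $K$. Fix $y$ and let $u$ solve the linearized equations
\begin{equation}\label{eq:var}
\ddot u_x+V''(q_x)u_x=-\sum_z\partial_x\partial_z\Psi(q)\,u_z
\end{equation}
with $u_x(0)=\delta_{xy}\,\partial B/\partial p_y(\rx)$ and $\dot u_x(0)=-\delta_{xy}\,\partial B/\partial q_y(\rx)$. The contribution of the site
$y$ to $\{\alpha_t(A),B\}(\rx)$ is
\begin{equation}\label{eq:contr}
\sum_x\frac{\partial A}{\partial q_x}(\Phi_t(\rx))\,u_x(t)+\frac{\partial A}{\partial p_x}(\Phi_t(\rx))\,\dot u_x(t).
\end{equation}
Set $\mathcal N(t)=\max_xN_x[u_x](t)/F(x,y)$. By iv), the right side of \eqref{eq:var} is at most $KF(x,y)\mathcal N$ in modulus. Hence
\eqref{eq:site} gives
\[
\mathcal N(t)\le Ce^{Ct}\mathcal N(0)+C\int_0^te^{C(t-r)}\mathcal N(r)\,\rd r,
\]
and so $\mathcal N(t)\le Ce^{Ct}\mathcal N(0)$ with a larger $C$. By \eqref{eq:Ncomp} and \eqref{eq:freq}, $\mathcal N(0)\le C|B|_y(\rx)$, and the
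$x$-th term of \eqref{eq:contr} is at most $Ce^{Ct}|A|_x(\rx)F(x,y)\mathcal N(t)$. Summing over $x$ and $y$ proves \eqref{eq:gen}, apart from the
dependence on $K$.

That dependence follows by scaling. Let $s=K^{1/(k-2)}$ and substitute $q=s\tilde q$, $p=s^{k/2}\tilde p$, and $t=\tilde t/\sqrt K$. The new
variables evolve under a Hamiltonian of the form \eqref{eq:Hgen} with
\[
\tilde V(q)=s^{-k}V(sq)+\tfrac12q^2,\qquad\tilde\Psi(q)=s^{-k}\Psi(sq)-\tfrac12\sum_xq_x^2.
\]
Since $s\ge1$, assumptions i)--iii) hold for $\tilde V$ with a constant depending only on $k$ and $\kappa$. Assumptions iv) and v) hold with
$\tilde K_{xy}=K_{xy}/K+\delta_{xy}$, $\tilde J=J/K$, and $\tilde K=2$. In the new variables the Poisson bracket is multiplied by $s^{1+k/2}$,
while $|A|_x$ is multiplied by a factor between $s$ and $\sqrt2\,s$. As $s^{1-k/2}=K^{-1/2}$, the bound for $\tilde K=2$ gives \eqref{eq:gen}.
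\end{proof}

\section{The Thermodynamic Limit}\label{sec:inf}

In this section we prove Theorem~\ref{thm:inf}. The forces at the boundary of $\Lambda_L$ may be arbitrarily large, so
Theorem~\ref{thm:gen} does not apply directly. Their time integrals are bounded, however, and we work with these instead.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
It is enough to consider $0\le t\le T$. Constants $C_T$ depend only on $T$ and the model. Let $L'\ge L$, and take either boundary condition
on each of $\Lambda_L$ and $\Lambda_{L'}$. Extend the first system to $\Lambda_{L'}$ by adding uncoupled oscillators, and interpolate linearly
between the two Hamiltonians with a parameter $\theta\in[0,1]$. The equations of motion are
\[
\ddot q_x+U'(q_x)+\sum_y\lambda_{xy}(\theta)(q_x-q_y)=0.
\]
For $x\in\Lambda_{L-1}$, the couplings $\lambda_{xy}$ do not depend on $\theta$ and involve only nearest neighbors. All these systems satisfy
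i)--v) with $F=1$ and fixed constants. Put $u_x=\partial_\theta q_x$ and $I_x(t)=\int_0^tu_x\,\rd s$. Then $u_x(0)=\dot u_x(0)=0$ and
\[
\ddot u_x+R_xu_x=\dot P_x,\qquad R_x=U''(q_x)+\sum_y\lambda_{xy},\qquad
P_x=\sum_y\lambda_{xy}I_y+\sum_y\partial_\theta\lambda_{xy}\int_0^t(q_y-q_x)\,\rd s.
\]
The last sum vanishes for $x\in\Lambda_{L-1}$. Elsewhere it is bounded by $C_T$, by the final statement of Proposition~\ref{prop:scales}.

Let $\psi_x(\cdot,s)$ solve $\ddot\psi+R_x\psi=0$ with $\psi=1$ and $\dot\psi=0$ at time $s$. Duhamel's formula for the pair
$(u_x,\dot u_x-P_x)$ reads
\begin{equation}\label{eq:duh}
u_x(t)=\int_0^t\psi_x(t,s)P_x(s)\,\rd s.
\end{equation}
Since $R_x-V''(q_x)$ is bounded, Lemma~\ref{lem:site} and Gronwall's inequality give $N_x[\psi_x(\cdot,s)]\le C_T\Omega_x(0)$ on $[s,T]$.
Combining this with \eqref{eq:freq}, \eqref{eq:hess}, and the second bound in \eqref{eq:lin} on each unit interval, we find
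\[
|\psi_x(t,s)|\le C_Tw_x(\rx),\qquad\Big|\int_s^t\psi_x(r,s)\,\rd r\Big|\le C_T.
\]
Integrating \eqref{eq:duh} therefore yields $|I_x(t)|\le C_T\int_0^t|P_x|\,\rd s$. Gronwall's inequality first gives $\max_x|I_x|\le C_T$. If $x$
is at distance $n$ from the complement of $\Lambda_{L-1}$, iterating $n$ times gives $|I_x(t)|\le C_T(C_Tt)^n/n!$. Hence $|P_x|\le C_Te^{-n}$, and
integrating \eqref{eq:duh} over $\theta$ shows that
\[
|q_x^L(t)-q_x^{L'}(t)|\le C_Tw_x(\rx)\,e^{-n}.
\]
The positions thus converge, uniformly for $t\le T$ and for $\rx$ in compact subsets of $\mathcal X$. By the integrated equations of motion the momenta
do too, and the limit solves these equations. Uniformity on compact sets shows that $\Phi_t$ is continuous, and it allows us to pass to the limit in
$\Phi^L_t\circ\Phi^L_s=\Phi^L_{t+s}$.

It remains to pass to the limit in the Poisson brackets. Fix $y$ and let $\rx^L\to\rx$. By Theorem~\ref{thm:gen}, the derivatives of $q_x^L(t)$ with
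respect to $q_y$ or $p_y$ at $\rx^L$ are bounded uniformly in $x$, $L$, and $t\le T$. By the Arzel\`a-Ascoli theorem they have limit points, and these are
bounded solutions of the linearized equations on $\Z^\nu$. Lemma~\ref{lem:site} shows that the solution of $\ddot u+R_xu=0$ with data $(0,1)$ at time $s$
is bounded by $C_T$ on $[s,T]$, and this persists in the limit. Duhamel's formula and Gronwall's inequality then show that a bounded solution of the
linearized equations is determined by its initial data. So the derivatives of the positions, and with them those of the momenta, converge uniformly on
compact sets. Their limits are the derivatives of $\Phi_t$, which therefore obey the same bounds.
\end{proof}

\section{Models without a Uniform Velocity}\label{sec:sharp}

Here we prove Theorem~\ref{thm:sharp}. In both cases we construct periodic solutions of large amplitude $b$ with an instability whose rate is a
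positive power of $b$. Constants in this section may depend on the model, on $L$, and on $t_0$, but not on $b$.

\subsection{Two reductions}

Let $R$ be continuous, even, and $2\tau$-periodic. Let $\psi$ and $\chi$ solve Hill's equation $\ddot u+Ru=0$ with initial data $(1,0)$ and $(0,1)$.
By reflection about $\tau$, the monodromy matrix has trace $4\psi(\tau)\dot\chi(\tau)-2$, and $\chi(2\tau)=2\chi(\tau)\dot\chi(\tau)$; see \cite{MW}.
Suppose that $\psi(\tau)\dot\chi(\tau)=-\epsilon<0$, and define $\theta>0$ by $\cosh\theta=1+2\epsilon$. Then, for $j\ge1$,
\begin{equation}\label{eq:hill}
|\chi(2j\tau)|=|\chi(2\tau)|\,\frac{\sinh j\theta}{\sinh\theta}\ge2|\chi(\tau)\dot\chi(\tau)|\,(1+\sqrt\epsilon)^{j-1}.
\end{equation}
The next lemma shows that growth of this kind is visible at distant sites. We write $\|\cdot\|$ for the sup-norm on $[0,t_0]$.

\begin{lemma}\label{lem:far}
Assume (a) or (b) of Theorem~\ref{thm:sharp}. Suppose that, for a sequence $b\to\infty$, there are solutions which depend only on the first coordinate $x_1$,
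have energy tending to infinity, and satisfy $|q_x(t)|+|p_x(t)|\le b^C$. Suppose that the linearized equations along them have solutions $u$, depending
only on $x_1$, with $u(0)=0$, $|\dot u_x(0)|\le1$, and $\max_x\|u_x\|\ge\exp(b^c)$. Then the conclusion of Theorem~\ref{thm:sharp} holds.
\end{lemma}

\begin{proof}
Indexed by $j=x_1$, the linearized equations are
\begin{equation}\label{eq:1d}
\ddot u_j+U''(q_j)u_j+\lambda_j(u_j-u_{j+1})+\lambda_{j-1}(u_j-u_{j-1})=0,\qquad\lambda_j=W''(q_j-q_{j+1})\ge c.
\end{equation}
By linearity we may assume that $\dot u_j(0)=\delta_{ij}$ for some $i$, after decreasing $c$. Then
$u_j(t)=\sum_{x:\,x_1=j}\partial q_x(t)/\partial p_y$ for any $y$ with $y_1=i$, because this sum solves \eqref{eq:1d} with the same data.

Let $\hat u=u/\max_j\|u_j\|$. For some $\vartheta\in(0,1]$, the coefficients of \eqref{eq:1d} are bounded by $b^C$ in the H\"older space
$C^\vartheta[0,t_0]$. Hence so is the second derivative of each $\hat u_j$. The interpolation inequality
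$\|\ddot f\|\le C(\delta^{-2}\|f\|+\delta^\vartheta\|\ddot f\|_{C^\vartheta})$, valid for $0<\delta\le t_0/4$, bounds this second derivative in sup-norm by
$b^C\|\hat u_j\|^{\vartheta/(2+\vartheta)}$. Solving \eqref{eq:1d} for $u_{j-1}$, we obtain
\[
\|\hat u_{j-1}\|\le b^C\big(\|\hat u_j\|+\|\hat u_{j+1}\|\big)^{\vartheta/(2+\vartheta)}.
\]
Iterating around the ring shows that $\|\hat u_j\|+\|\hat u_{j+1}\|\ge b^{-C}$ for every $j$. Taking $j=i+L-1$, we find a site $x$ with $d(x,y)\ge L-1$ and
$\|\partial q_x/\partial p_y\|\ge b^{-C}\exp(b^c)$. Since $\{\alpha_t(q_x),q_y\}=-\partial q_x(t)/\partial p_y$ and $E\le b^C$, the lemma follows.
\end{proof}

\subsection{On-site potentials of order less than three}

For $k<3$, the displacement $b^{3-k}$ caused by a neighbor of amplitude $b$ is large. We place a site between two such neighbors and tune the difference of their
frequencies to produce a parametric resonance.

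\begin{proof}[Proof of Theorem~\ref{thm:sharp} (a)]
After rescaling, $U(q)=|q|^k/k$ and $W(q)=q^2/2$. The potential $V(q)=U(q)+q^2$ satisfies i). We look for solutions with $q_x=\rho_1,m,\rho_2,m$ for
$x_1\equiv0,1,2,3$ modulo $4$. The equations of motion become
\begin{equation}\label{eq:three}
\ddot\rho_i+V'(\rho_i)=2m\quad(i=1,2),\qquad\ddot m+V'(m)=\rho_1+\rho_2.
\end{equation}
Along such a solution, $u(t)\sin(\pi x_1/2)$ solves the linearized equations if
\begin{equation}\label{eq:hillm}
\ddot u+V''(m)u=0.
\end{equation}

\emph{Step 1: the limiting Hill equation.} Let $\mathsf c$ be the even solution of $\mathsf c''+U'(\mathsf c)=0$ which is positive on $(-1,1)$ and vanishes at $1$.
It is antiperiodic, by which we mean $\mathsf c(\theta+2)=-\mathsf c(\theta)$. Let $S$ be the unique antiperiodic solution of $S''=\mathsf c$. It is even, and
$S(1)=S(3)=0$. Define
\[
\bar U(r,s)=\frac14\int_0^4U\big(r+S(\theta+s)+S(\theta-s)\big)\,\rd\theta.
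\]
This is an even $C^2$ function of $r$, and
\[
P(s):=\partial_r^2\bar U(0,s)=(k-1)\int_0^1|S(\theta+s)+S(\theta-s)|^{k-2}\,\rd\theta.
\]
For $\theta,s\in(0,1)$, the $s$-derivative of $S(\theta+s)+S(\theta-s)$ is $\int_{\theta-s}^{\theta+s}\mathsf c$. This is positive, because $\mathsf c$ is positive on
$(-1,1)$ and odd about $1$. The sum itself vanishes at $s=1$. Hence $P$ is strictly decreasing on $[0,1]$.

Let $\beta_1$ and $\beta_2$ be the lowest eigenvalues of $-u''=\beta Pu$ on $[0,1]$ with the boundary conditions $u'(0)=u(1)=0$ and $u(0)=u'(1)=0$,
respectively. The positive eigenfunction $u$ for $\beta_2$ is increasing. Replacing $u(s)$ by $u(1-s)$ preserves $\int(u')^2$ and strictly increases $\int Pu^2$,
so $\beta_1<\beta_2$. Fix $\beta$ slightly larger than $\beta_1$. By Sturm's comparison theorem, the solutions $\bar\psi,\bar\chi$ of $u''+\beta Pu=0$ with data
$(1,0)$ and $(0,1)$ satisfy
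\begin{equation}\label{eq:gap}
\bar\psi(1)<0,\qquad\bar\chi(1)>0,\qquad\bar\chi'(1)>0.
\end{equation}

\emph{Step 2: averaging.} For large integers $n\equiv1$ modulo $4$, define $b$ and $\tau$ by
\begin{equation}\label{eq:btau}
\tau^2b^{k-2}=n^2,\qquad\tau^2b^{(3-k)(k-2)}=\beta.
\end{equation}
Then $b^{(k-2)^2}=n^2/\beta\to\infty$. Since $2<k<3$, $\tau$ tends to zero like a negative power of $b$.

Let $(\delta_1,\delta_2,\sigma_0)$ range over a small box centered at the origin, and put $n_1=n+\delta_1$ and $n_2=n+2+\delta_2$. All limits in this step are
uniform in these parameters. As $V'(q)/q$ increases to infinity for $q>0$, the period of the unforced oscillator decreases continuously and strictly to zero as its amplitude
grows. So there is a unique solution $\rho_i^0$ of $\ddot\rho+V'(\rho)=0$ which starts at rest from a positive position and first vanishes at time $\tau/n_i$. Write
$\rho_i^0(\tau s)=b\,\mathsf c_i(n_is)$. Then $\mathsf c_i$ is even and antiperiodic, and
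\[
(n_i/n)^2\mathsf c_i''+U'(\mathsf c_i)+2b^{2-k}\mathsf c_i=0.
\]
It follows that $\mathsf c_i\to\mathsf c$ uniformly. Let $S_i$ be the antiperiodic solution of $S_i''=\mathsf c_i$, and set
\[
\Sigma(s)=\sum_{i=1}^2(n/n_i)^2S_i(n_is)=S(n_1s)+S(n_2s)+o(1).
\]
We have $\Sigma'(0)=0$ and $\Sigma''(s)=n^2(\rho_1^0+\rho_2^0)(\tau s)/b$.

Solve \eqref{eq:three} with zero initial velocities, $\rho_i(0)=\rho_i^0(0)$, and $m(0)=b^{3-k}(\Sigma(0)+\sigma_0)$. Define $\sigma$ by
$m(\tau s)=b^{3-k}(\Sigma(s)+\sigma(s))$. By \eqref{eq:btau},
\begin{equation}\label{eq:sigma}
\sigma''+\beta U'(\Sigma+\sigma)=-2\tau^2(\Sigma+\sigma)+\tau^2b^{k-3}\sum_{i=1}^2(\rho_i-\rho_i^0)(\tau s).
\end{equation}
Consider $s\le1$, for as long as $|\sigma|\le1$. Then $|m|\le Cb^{3-k}$. For $0\le\theta\le1$, let $\xi$ solve $\ddot\xi+V'(\xi)=2\theta m(t)$ with the initial data of
$\rho_i$. By \eqref{eq:drift}, $\xi$ satisfies the hypotheses of Lemma~\ref{lem:lin} with $a=b$. Applying that lemma to $\partial_\theta\xi$, with $g=2m$, and integrating
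over $\theta$ gives
\begin{equation}\label{eq:back}
|\rho_i-\rho_i^0|\le C\tau b^{3-k}.
\end{equation}
The right side of \eqref{eq:sigma} is therefore $O(\tau^2)$, and $\sigma$ is bounded in $C^2$. Along any sequence on which the parameters converge and $\sigma$ converges in
$C^1$, the fast phase $(n_1+n_2)s/2$ averages out of the integral form of \eqref{eq:sigma}. The limit $\bar\sigma$ thus solves
\[
\bar\sigma''+\beta\,\partial_r\bar U\big(\bar\sigma,(1+\tfrac12(\delta_2-\delta_1))s\big)=0,\qquad\bar\sigma(0)=\sigma_0,\quad\bar\sigma'(0)=0.
\]
This problem has a unique solution. It vanishes for $\sigma_0=0$, so $|\bar\sigma|\le1/2$ on $[0,1]$ if the box is small. Hence, for large $n$, the bound $|\sigma|\le1$ holds on
all of $[0,1]$, and $\sigma\to\bar\sigma$ uniformly.

\emph{Step 3: periodic solutions.} The vector $(\rho_1(\tau)/b,\ \rho_2(\tau)/b,\ b^{k-3}m(\tau))$ depends continuously on the parameters. By Step 2 it converges uniformly to
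\[
\big(\mathsf c(1+\delta_1),\ \mathsf c(3+\delta_2),\ S(1+\delta_1)+S(3+\delta_2)+\bar\sigma(1)\big).
\]
The first two components change sign at $\delta_1=0$ and $\delta_2=0$. For $\delta_1=\delta_2=0$, the third equals $\bar\psi(1)\sigma_0+o(\sigma_0)$, and $\bar\psi(1)\ne0$. Choose first the
range of $\sigma_0$ and then that of $\delta_1,\delta_2$. This gives arbitrarily small boxes on which, for large $n$, each component has opposite signs on the corresponding pair of
opposite faces. By the Poincar\'e-Miranda theorem, such a map has a zero in the box. We can thus choose parameters tending to zero for which $\rho_1(\tau)=\rho_2(\tau)=m(\tau)=0$.

These solutions are even about $t=0$ and odd about $t=\tau$, so $V''(m)$ is even and $2\tau$-periodic. In the variable $s=t/\tau$, the coefficient of \eqref{eq:hillm} is
$\beta U''(\Sigma+\sigma)+2\tau^2$. It is bounded, and it converges weakly to $\beta P$ on $[0,1]$ because $\sigma\to0$. The solutions $\psi,\chi$ of \eqref{eq:hillm} therefore satisfy
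\[
\psi(\tau)\to\bar\psi(1),\qquad\chi(\tau)/\tau\to\bar\chi(1),\qquad\dot\chi(\tau)\to\bar\chi'(1).
\]
By \eqref{eq:gap} and \eqref{eq:hill}, $\|\chi\|\ge c\tau\exp(c/\tau)$. Since $1/\tau$ is a positive power of $b$, Lemma~\ref{lem:far} completes the proof.
\end{proof}

\subsection{Anharmonic couplings}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} (b)]
Let $\mathcal V(q)=U(q)+W(2q)$, $l=\deg W$, and $r=\deg\mathcal V\ge l$. Let $q(t)$ solve $\ddot q+\mathcal V'(q)=0$ with $q(0)=b$ and $\dot q(0)=0$. Then $q_x=(-1)^{x_1}q(t)$ is a
solution on the lattice. The function $u(t)\cos(\pi(1-1/L)x_1)$ solves the linearized equations if
\[
\ddot u+\big[\mathcal V''(q)-\varepsilon_LW''(2q)\big]u=0,\qquad\varepsilon_L=2-2\cos(\pi/L).
\]
In the variables $s=b^{r/2-1}t$ and $\mathsf q=q/b$, this becomes
\begin{equation}\label{eq:hillb}
u''+\big[b^{2-r}\mathcal V''(b\mathsf q)-\delta\,\mathsf w\big]u=0,\qquad\mathsf w=b^{2-l}W''(2b\mathsf q),\qquad\delta=\varepsilon_Lb^{l-r}\le\varepsilon_L.
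\end{equation}
Regard $1/b$ and $\delta$ as independent parameters near zero. The function $\mathsf q$, its first zero $\tau$, and the solutions $\psi,\chi$ of \eqref{eq:hillb} depend smoothly on them, and the
coefficient is even and $2\tau$-periodic.

For $\delta=0$ we have $\chi=\mathsf q'/\mathsf q''(0)$, so $\chi(\tau)>0$ and $\chi'(\tau)=0$. Differentiating \eqref{eq:hillb} in $\delta$ and integrating against $\chi$ gives
\[
\chi(\tau)\,\partial_\delta\chi'(\tau)=\int_0^\tau\mathsf w\chi^2\,\rd s>0\qquad\text{at }\delta=0,
\]
also when $1/b=0$. For $\delta=1/b=0$, the equation for $\mathsf q$ is homogeneous and $\psi=\mathsf q+(r/2-1)s\,\mathsf q'$, so $\psi(\tau)<0$. By continuity, if $L$ and $b$ are large, then
\[
\psi(\tau)\le-c,\qquad\chi(\tau)\ge c,\qquad\chi'(\tau)\ge c\delta.
\]
The time interval $[0,t_0]$ contains at least $cb^{r/2-1}$ periods. By \eqref{eq:hill}, the solution with $u(0)=0$ and $\dot u(0)=1$ satisfies
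\[
\|u\|\ge b^{-C}\exp\big(c\sqrt\delta\,b^{r/2-1}\big)=b^{-C}\exp\big(c\sqrt{\varepsilon_L}\,b^{l/2-1}\big).
\]
Since $l\ge4$, Lemma~\ref{lem:far} applies.
\end{proof}

\section{A Priori Estimates on the Flow}\label{sec:app}

It remains to prove Proposition~\ref{prop:scales}. We assign amplitudes to the sites in decreasing order. Once a site $y$ has received its amplitude, Lemma~\ref{lem:avg} lets us write
$q_y$ as a bounded function plus the second derivative of a bounded function $Q_y$. The remaining sites are then corrected by multiples of $Q_y$.

\begin{proof}[Proof of Proposition~\ref{prop:scales}]
We may take $I=[-1,1]$. Choose $C_0$ so that $h(q,p)\le a^k$ implies $|q|\le(C_0-1)a$ for $a\ge1$. With $C_*$ from Lemma~\ref{lem:avg}, set $C_1=C_0\max(C_*,C_*^2)$. These constants depend only on
$k$ and $\kappa$. The other constants below may also depend on $K$, but not on $a_0$, which is chosen last. We consider the amplitudes $a=2^na_0$, $n\ge0$, and the intervals
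\[
I_a=[-\tau_a,\tau_a],\qquad\tau_a=2-C_*\sum_{n\ge1}\Omega(2^na)^{-1}.
\]
Thus $\tau_{a/2}=\tau_a-C_*/\Omega(a)$, and $I\subset I_a$ if $a_0$ is large. We prove the following statement by downward induction on $a$.

\medskip\noindent
\emph{There is a set $S\subset\Lambda$ such that each $y\in S$ has been assigned an amplitude $a_y>a$ and a function $Q_y\in C^2(I_a)$ with
\begin{equation}\label{eq:ind1}
|Q_y|\le C_1a_y^{3-k},\qquad|\dot Q_y|\le C_1a_y^{2-k/2},\qquad|q_y-\ddot Q_y|\le a_0\qquad\text{on }I_a,
\end{equation}
and such that, for each $x\notin S$,
\begin{equation}\label{eq:ind2}
\xi_x:=q_x-\sum_{y\in S}J_{xy}Q_y\qquad\text{satisfies}\qquad h(\xi_x,\dot\xi_x)\le a^k\qquad\text{on }I_a.
\end{equation}}

For sufficiently large $a$ this holds with $S=\emptyset$, because $\Lambda$ is finite and the solution is bounded on $[-2,2]$. Assume that it holds for some $a\ge a_0$, and let $x\notin S$. Since $k\ge3$,
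the function $a\mapsto a^{3-k}$ is non-increasing. Hence
\begin{equation}\label{eq:shift}
|q_x-\xi_x|\le KC_1a^{3-k}\le KC_1.
\end{equation}
If $a_0\ge KC_1$, it follows that $|q_x|\le C_0a$ on $I_a$. By Hamilton's equations,
\[
\ddot\xi_x+V'(\xi_x)=\big[V'(\xi_x)-V'(q_x)\big]+\sum_{y\in S}J_{xy}(q_y-\ddot Q_y)+\sum_{y\notin S}J_{xy}q_y-\Big[\partial_x\Psi+\sum_yJ_{xy}q_y\Big].
\]
The four terms are bounded by $Ca^{k-2}a^{3-k}$, $Ka_0$, $KC_0a$, and $K(1+C_0a)$, respectively. Therefore
\begin{equation}\label{eq:force}
|\ddot\xi_x+V'(\xi_x)|\le M_1a\qquad\text{on }I_a,
\end{equation}
with $M_1=M_1(k,\kappa,K)$. By \eqref{eq:drift}, $\sqrt{h(\xi_x,\dot\xi_x)}$ stays within $2M_1a$ of its value at $t=0$.

If $a=a_0$, we assign the amplitude $a_0$ and the function $\xi_x$ to every $x\notin S$, and the construction ends. If $a>a_0$, we assign the amplitude $a$ and the function $\xi_x$ to those $x\notin S$ for which
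\[
\sqrt{h(\xi_x(0),\dot\xi_x(0))}>\tfrac12(a/2)^{k/2}.
\]
Call this set of sites $S'$. We check that the statement holds for $a/2$ with the set $S\cup S'$.

Let $x\in S'$. For large $a_0$ we have $2M_1a\le\frac14(a/2)^{k/2}$, so
\begin{equation}\label{eq:lower}
h(\xi_x,\dot\xi_x)\ge2^{-k-4}a^k\qquad\text{on }I_a.
\end{equation}
Taking also $a_0\ge a_*$, we may apply Lemma~\ref{lem:avg} to $\xi_x$ and obtain a number $\ell\le C_*/\Omega(a)$. For $t\in I_{a/2}$ define
\[
Q_x(t)=-\frac14\int_{-\ell}^\ell(\ell-|s|)\,q_x(t+s)\,\rd s.
\]
Then $|Q_x|\le\ell^2C_0a\le C_1a^{3-k}$ and $|\dot Q_x|\le\ell C_0a\le C_1a^{2-k/2}$. Moreover,
\[
q_x(t)-\ddot Q_x(t)=\tfrac14\big[q_x(t-\ell)+2q_x(t)+q_x(t+\ell)\big].
\]
By \eqref{eq:avg} and \eqref{eq:shift}, the right side is bounded by $C(k,\kappa,M_1)+KC_1$. This is at most $a_0$ if $a_0$ is large, which proves \eqref{eq:ind1}.

Now let $x\notin S\cup S'$. Then $\sqrt{h(\xi_x,\dot\xi_x)}\le\frac12(a/2)^{k/2}+2M_1a$ on $I_a$. Enlarging $S$ to $S\cup S'$ changes $\xi_x$ by at most $KC_1a/\Omega^2$ and $\dot\xi_x$ by at most $KC_1a/\Omega$.
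By \eqref{eq:lip}, it changes $\sqrt h$ by at most $Ca/\Omega$. For large $a_0$, the new value is at most $(a/2)^{k/2}$. This proves \eqref{eq:ind2} for $a/2$ and completes the induction.

Every site has now received an amplitude $a_x$ and a function $\xi_x=q_x-\sum_{y:\,a_y>a_x}J_{xy}Q_y$. The bounds \eqref{eq:P1} follow from \eqref{eq:shift} and \eqref{eq:ind1}, the bound \eqref{eq:P2} is
\eqref{eq:force}, and \eqref{eq:P3} follows from \eqref{eq:ind2} and \eqref{eq:lower}. Finally, let $k\ge4$. If $a_x=a_0$, then $|q_x|\le C_0a_0$. Otherwise \eqref{eq:ind1} gives $|\dot Q_x|\le C_1$, and so
$|\int_s^tq_x\,\rd r|\le2C_1+2a_0$ for $s,t\in I$. Taking $M$ larger than all of these constants finishes the proof.
\end{proof}

\end{document}
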